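\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Mp}{M_{\mathrm{p}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\EB}{\langle\bm{E}\cdot\bm{B}\rangle}
\newcommand{\BB}{\langle\bm{B}^{2}\rangle}
\newcommand{\rr}{\rho_{\rm r}}
\newcommand{\rf}{\rho_{\rm f}}

\begin{document}

\title{Bounds on chirality production during axion inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive bounds on the chiral charge density $n_{5}$ generated by a homogeneous inflaton coupled axially to an Abelian gauge field with massless fermions. Unlike existing estimates, they require neither an expression for the Schwinger current nor thermalization. We first prove that the energy density $\rr$ of the gauge field and fermions obeys $\rr\geq(3/4)(3\pi^{2}/K)^{1/3}|n_{5}|^{4/3}$ for any fermionic state in an arbitrarily inhomogeneous magnetic field, with the chirality of the Dirac sea included. Here $K=2.26$ for $e^{2}\leq1.2$, and $K\to1$ at weak coupling. Combined with the chiral anomaly and the energy balance, this limits the chirality, helicity, and energy produced along any inflaton trajectory, including oscillations after inflation. In the stationary regime with instability parameter $\xi$, the limit is $|\EB|\leq128\pi^{6}K|\xi|^{3}H^{4}/e^{8}$, and its scaling and weak-coupling coefficient are optimal. We also bound the relative chiral imbalance from below and, for a thermal plasma, the backreaction of the chiral magnetic effect from above. For the Standard Model hypercharge field, the results restrict the energy transfer from the inflaton and the inflationary scale needed for baryogenesis.
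\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

An axionlike field is a natural candidate for the inflaton because a shift symmetry protects its potential \cite{Freese:1990}. The same symmetry allows the coupling $\phi F_{\mu\nu}\tilde{F}^{\mu\nu}$, which amplifies one circular polarization of an Abelian gauge field \cite{Garretson:1992,Anber:2010}. In the absence of charged particles, the resulting $\EB$ depends exponentially on the inflaton velocity. If light charged fermions exist, they are created by the Schwinger effect \cite{Schwinger:1951} and acquire a chiral asymmetry through the anomaly \cite{Adler:1969,Bell:1969,Domcke:2018,Domcke:2019}. This asymmetry and the accompanying magnetic helicity are the initial data for several scenarios of baryogenesis \cite{Domcke:2019bar,Domcke:2022}.

The asymmetry was computed by Gorbar, Momot, Rudenok, Sobol, and Vilchinskii \cite{Gorbar:chirality} in the gradient expansion formalism \cite{Gorbar:2021}. They adopted an Ohmic Schwinger current and a Fermi-Dirac distribution with temperature $T$ and chiral chemical potential $\mu_{5}$. For a quadratic potential they found $\mu_{5}/T\approx0.27$--$0.3$ at the end of inflation, which corresponds to a chiral imbalance of about $25\%$, while the chiral magnetic effect changed the fields by a few percent. They left open the treatment of nonthermal fermions and of the postinflationary stage. A hydrodynamical model with a relaxation time was developed later \cite{Gorbar:2023} and showed that collisions increase the generated fields. Other forms of the current were proposed in Refs.~\cite{Fujita:2022,Eckardstein:2024}, and several prescriptions were compared on a lattice \cite{Iarygina:2025}.

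Each of these calculations needs a closure, i.e., a formula for the induced current, which is extrapolated from constant uniform fields. The same is true of the best known upper limit on the generated fields, the maximal estimate of Domcke and Mukaida \cite{Domcke:2018}. It assumes stationary fields and collisionless fermions, and it is lost when collisions suppress the current.

Some related results are available for thermal systems. In a plasma of given temperature, the instability driven by a rolling axion stops when the chiral magnetic effect compensates the axion velocity, leaving a helicity proportional to $T^{2}$ \cite{Co:2022,Kamada:2026} (see Ref.~\cite{Kaplan:2016} for the energetics of this effect). For warm inflation with sphaleron heating, Mojahed \cite{Mojahed:2026} showed that energy conservation and the anomaly fix the ratio of chirality to enthalpy in a quasistationary state for any plasma response (see also Ref.~\cite{Ghoshal:2026}). These results express the asymmetry through the temperature or energy of the plasma. We are not aware of a limit in terms of the inflaton trajectory alone that holds out of equilibrium and for an arbitrary current.

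In this paper we derive such a limit. Its origin is simple. Because of the anomaly, the inflaton supplies a fixed energy per unit of chiral charge, whereas the Pauli principle makes the energy needed to store this charge grow as $|n_{5}|^{4/3}$. The difficulty is that the second statement is evident only for free fermions. A magnetic field creates many low-energy states, and in a helical field even the Dirac sea carries chirality. We show that a fraction of the magnetic energy pays for both effects. The idea of controlling the fermion spectrum by the field energy comes from the work on the stability of matter \cite{Lieb:1995,Lieb:1997}.

The rest of the paper has the following structure. In Sec.~\ref{sec-model} we specify the model and relate the chiral charge to the produced energy. The minimal energy of a state with given chirality is bounded in Sec.~\ref{sec-cost}. The upper bound on chirality production is derived in Sec.~\ref{sec-bound}. Applications are given in Sec.~\ref{sec-results}, and Sec.~\ref{sec-summary} contains our conclusions.

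\section{Energy and chirality balance in axial-coupling model}
\label{sec-model}

We consider the model of Ref.~\cite{Gorbar:chirality},
\begin{equation}
S=\int d^{4}x\sqrt{-g}\left[\frac{1}{2}\partial_{\mu}\phi\,\partial^{\mu}\phi-V(\phi)-\frac{1}{4}F_{\mu\nu}F^{\mu\nu}-\frac{1}{4}I(\phi)F_{\mu\nu}\tilde{F}^{\mu\nu}+\mathcal{L}_{\rm f}\right],
\end{equation}
in a spatially flat Universe with scale factor $a$ and Hubble parameter $H$. The term $\mathcal{L}_{\rm f}$ describes one massless Dirac fermion of charge $e$, and the functions $V$ and $I$ are arbitrary.

We retain three approximations of that work. First, the inflaton is homogeneous. Second, the amplified gauge field is classical and statistically homogeneous, and angle brackets denote its average. Third, radiative corrections to the energy-momentum tensor are neglected. These are the interaction energy of the particles, the vacuum polarization energy left after charge renormalization, and the trace anomaly. The gauge field and the plasma together then form radiation with pressure $\rr/3$ and energy density
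\begin{equation}
\label{rho-r}
\rr\geq\frac{1}{2}\langle\bm{E}^{2}+\bm{B}^{2}\rangle+\rf,
\end{equation}
where $\rf$ is the energy density of fermionic excitations. The inequality leaves room for hard photons emitted in collisions. Nothing is assumed about the state of the fermions or about their current $\bm{j}$.

The physical fields obey the Maxwell equations
\begin{equation}
\label{Maxwell}
\dot{\bm{E}}+2H\bm{E}-\frac{1}{a}{\rm rot}\,\bm{B}+\dot{I}\bm{B}+\bm{j}=0,\qquad
\dot{\bm{B}}+2H\bm{B}+\frac{1}{a}{\rm rot}\,\bm{E}=0.
\end{equation}
Let us multiply them by $\bm{E}$ and $\bm{B}$, respectively, add, and average. The field gains the power $-\dot{I}\EB$ from the inflaton and gives the power $\langle\bm{j}\cdot\bm{E}\rangle$ to the plasma. The current therefore drops out of the total balance,
\begin{equation}
\label{energy}
\dot{\rho}_{\rm r}+4H\rr=-\dot{I}\EB+Q.
\end{equation}
The source $Q\geq0$ is the power brought in by vacuum modes as they become classical. In the gradient expansion formalism it is the boundary term for the electromagnetic energy density \cite{Gorbar:2021}, and we keep it arbitrary. The anomaly equation is
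\begin{equation}
\label{anomaly}
\dot{n}_{5}+3Hn_{5}=\frac{e^{2}}{2\pi^{2}}\EB,
\end{equation}
with $n_{5}=0$ at the initial time $t_{0}$.

Both equations are sourced by $\EB$. Hence the inflaton supplies, per unit of chiral charge, the energy
\begin{equation}
\label{mu-phi}
\mu_{\phi}=-\frac{2\pi^{2}}{e^{2}}\dot{I}=-\frac{4\pi^{2}}{e^{2}}\xi H,\qquad \xi=\frac{\dot{I}}{2H}.
\end{equation}
In terms of the comoving variables $\cR=a^{4}\rr$, $\cN=a^{3}n_{5}$, and $\cM=a\mu_{\phi}$, we obtain
\begin{equation}
\label{first-law}
\dot{\cR}=\cM\dot{\cN}+\dot{\cR}_{0},\qquad \cR_{0}(t)\equiv a^{4}\rho_{0}=\cR(t_{0})+\int_{t_{0}}^{t}a^{4}Q\,dt'.
\end{equation}

Suppose for the rest of this section that $\cM>0$, which is the sign realized in Ref.~\cite{Gorbar:chirality}. Dividing Eq.~(\ref{first-law}) by $\cM$ and integrating by parts gives
\begin{equation}
\label{sum-rule}
\cN+a^{3}n_{0}=\frac{\cR}{\cM}+\int_{t_{0}}^{t}\frac{\cR\dot{\cM}}{\cM^{2}}dt',\qquad
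a^{3}n_{0}\equiv\frac{\cR(t_{0})}{\cM(t_{0})}+\int_{t_{0}}^{t}\frac{a^{4}Q}{\cM}dt'.
\end{equation}
We call the rolling \textit{monotonic} if $|\cM|$ does not decrease. This means that $|\dot{I}|$ falls no faster than $1/a$, a much weaker requirement than slow roll. For monotonic rolling the first integral in Eq.~(\ref{sum-rule}) is nonnegative. If, in addition, $\cR/\cM^{4}=\rr/\mu_{\phi}^{4}$ has never exceeded its present value, this integral is at most $(\cR/\cM^{4})\,\cM^{3}/3$. Thus,
\begin{equation}
\label{window}
\frac{\rr}{\mu_{\phi}}\leq n_{5}+n_{0}\leq\frac{4}{3}\frac{\rr}{\mu_{\phi}},
\end{equation}
where the left inequality needs only monotonic rolling. The upper end is the stationary relation of Ref.~\cite{Mojahed:2026}. Equation~(\ref{window}) shows that arbitrarily fast growth of the fields lowers that value by at most a quarter.

The seed terms $\rho_{0}$ and $n_{0}$ come from vacuum fluctuations with physical momenta of order $2|\xi|H$, so one expects $\rho_{0}\sim\mu_{\phi}n_{0}\lesssim\xi^{4}H^{4}$. They are negligible once the field is strongly amplified. We keep them in the general results and drop them in the applications.

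\section{Energy cost of chiral charge}
\label{sec-cost}

Let us fix a moment of time and work in physical coordinates. We take the vector potential to be smooth and periodic with an arbitrarily large period, and otherwise unrestricted. No constant below depends on the period. The main inequality, Eq.~(\ref{linear}), is linear in the densities, so it can also be averaged over any ensemble of such fields. We define
\begin{equation}
\bm{\Pi}=-i\bm{\nabla}-e\bm{A},\qquad D=\bm{\sigma}\cdot\bm{\Pi},\qquad D^{2}=\Pi^{2}-W,\qquad W=e\,\bm{\sigma}\cdot\bm{B},\qquad b^{2}=e^{2}\BB .
\end{equation}
These operators act on two-component spinors in infinite space. The symbol $\Tr$ denotes the trace per unit volume, i.e., the spatial average of the spin trace of the kernel at coincident points. Equivalently, it is the ordinary trace at fixed Bloch momentum integrated over the Brillouin zone. It is therefore cyclic and satisfies $|\Tr(XYZ)|\leq\|X\|\,\|Y\|_{2}\|Z\|_{2}$, where $\|X\|$ is the operator norm and $\|Y\|_{2}^{2}=\Tr YY^{\dagger}$.

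The right- and left-handed fermions have Hamiltonians $D$ and $-D$. Each eigenfunction of $D$ with eigenvalue $\lambda$ thus provides two excitations, one particle and one antiparticle, with energy $|\lambda|$ and chiral charge $\sgn\lambda$ (we set $\sgn0=1$). Let $\nu$ be the sum of their mean occupation numbers. In every quantum state $0\leq\nu\leq2$, and
\begin{equation}
\label{densities}
\rf=\Tr(|D|\nu),\qquad n_{\rm tot}=\Tr\nu,\qquad
n_{5}=\lim_{\epsilon\to0}\Tr\left\{\sgn(D)\left[\nu-\erfc(\sqrt{\epsilon}|D|)\right]\right\}.
\end{equation}
The last term is the chirality of the Dirac sea, regularized in a gauge-invariant way. It equals minus the density of the eta invariant of $D$ \cite{Atiyah:1975,Niemi:1986}. Its normalization can be checked against the anomaly. In flat space $\dot{D}=e\bm{\sigma}\cdot\bm{E}$, and the smooth part of this term changes at the rate $2\sqrt{\epsilon/\pi}\,\Tr(\dot{D}\,\ee^{-\epsilon D^{2}})\to e^{2}\EB/(2\pi^{2})$, as required by Eq.~(\ref{anomaly}).

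We need two estimates of the heat kernel of $D$. Both use the diamagnetic inequality \cite{Simon:1979}, which states that the kernel of $\ee^{-s\Pi^{2}}$ is bounded in modulus by the free heat kernel. Since $W^{2}=e^{2}\bm{B}^{2}$, it gives
\begin{equation}
\label{diamagnetic}
\Tr\ee^{-s\Pi^{2}}\leq\frac{2}{(4\pi s)^{3/2}},\qquad
\|W\ee^{-s\Pi^{2}/2}\|_{2}^{2}=\Tr\big(W\ee^{-s\Pi^{2}}W\big)\leq\frac{2b^{2}}{(4\pi s)^{3/2}}.
\end{equation}
Applying the Duhamel formula twice, we get the exact identity
\begin{equation}
\label{Duhamel}
\ee^{-\tau D^{2}}=\ee^{-\tau\Pi^{2}}+\int_{0}^{\tau}ds\,\ee^{-(\tau-s)\Pi^{2}}W\ee^{-s\Pi^{2}}+\Delta_{\tau}.
\end{equation}
Its remainder can be written in two ways,
\begin{equation}
\label{remainder}
\Delta_{\tau}=\int ds_{1}ds_{2}\,\ee^{-s_{1}\Pi^{2}}W\ee^{-s_{0}D^{2}}W\ee^{-s_{2}\Pi^{2}}
=\int ds_{1}ds_{2}\,\ee^{-s_{0}D^{2}}W\ee^{-s_{1}\Pi^{2}}W\ee^{-s_{2}\Pi^{2}},
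\end{equation}
where $s_{0}+s_{1}+s_{2}=\tau$ and all $s_{i}\geq0$.

The first estimate controls the number of low-lying states. The second term of Eq.~(\ref{Duhamel}) has zero spin trace. The first form of the remainder, together with $0\leq\ee^{-s_{0}D^{2}}\leq1$, yields
\begin{equation}
\label{Delta-bound}
0\leq\Tr\Delta_{\tau}=\int_{0}^{\tau}s\,ds\,\Tr\big[\ee^{-(\tau-s)D^{2}}W\ee^{-s\Pi^{2}}W\big]\leq\frac{4b^{2}\sqrt{\tau}}{(4\pi)^{3/2}}.
\end{equation}
Consequently,
\begin{equation}
\label{even}
\Tr\ee^{-\tau D^{2}}\leq\frac{2}{(4\pi\tau)^{3/2}}\left(1+2b^{2}\tau^{2}\right).
\end{equation}

The second estimate controls the asymmetry of the spectrum. We multiply Eq.~(\ref{Duhamel}) by $D$ and take the trace. Now the first term has zero spin trace. In the second term we use ${\rm tr}\,\sigma_{i}\sigma_{j}=2\delta_{ij}$ and $[x_{j},\Pi^{2}]=2i\Pi_{j}$, which turn it into
\begin{equation}
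e\sum_{j}\Tr\Big(B_{j}\int_{0}^{\tau}ds\,\ee^{-s\Pi^{2}}\Pi_{j}\,\ee^{-(\tau-s)\Pi^{2}}\Big)=\frac{ie}{2}\sum_{j}\Tr\Big(B_{j}\big[x_{j},\ee^{-\tau\Pi^{2}}\big]\Big)=0.
\end{equation}
The last equality holds because the kernel of the commutator, $(x_{j}-y_{j})\,\ee^{-\tau\Pi^{2}}(\bm{x},\bm{y})$, vanishes at $\bm{x}=\bm{y}$. This cancellation is exact in $\bm{A}$, and it is the reason why no gradients of $\bm{B}$ enter our bounds. Only the remainder survives. Using its second form, the bound $\|D\ee^{-sD^{2}}\|\leq\ee^{-1/2}(2s)^{-1/2}$, and Eq.~(\ref{diamagnetic}), we find
\begin{equation}
\label{odd}
\big|\Tr\big(D\ee^{-\tau D^{2}}\big)\big|\leq\frac{\sqrt{2}\,\ee^{-1/2}b^{2}}{(8\pi)^{3/2}}\int\frac{ds_{1}ds_{2}}{s_{0}^{1/2}s_{1}^{3/4}s_{2}^{3/4}}
=\frac{\sqrt{2\pi}\,\ee^{-1/2}\,\Gamma^{2}(1/4)}{(8\pi)^{3/2}}\,b^{2}\leq0.16\,b^{2}
\end{equation}
for all $\tau>0$.

We now split the sea term at a finite proper time $\tau$, as is done in semiclassical estimates of the eta invariant \cite{Taubes:2007,Savale:2014}. The identity
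\begin{equation}
\sgn(\lambda)\left[\erfc(\sqrt{\epsilon}|\lambda|)-\erfc(\sqrt{\tau}|\lambda|)\right]=\int_{\epsilon}^{\tau}\frac{ds}{\sqrt{\pi s}}\,\lambda\,\ee^{-s\lambda^{2}}
\end{equation}
and Eq.~(\ref{odd}) show that replacing $\epsilon$ by $\tau$ in Eq.~(\ref{densities}) changes $n_{5}$ by at most $0.32\,b^{2}\sqrt{\tau/\pi}$. Let $\mu>0$ be an arbitrary parameter and choose $\tau=2/\mu^{2}$. The combination $\mu n_{5}-\rf$ is largest when $\nu=2$ for $0\leq\lambda<\mu$ and $\nu=0$ otherwise. Hence
\begin{equation}
\label{u-bound}
\mu n_{5}-\rf\leq\mu\Tr u(D/\mu)+0.32\sqrt{\frac{2}{\pi}}\,b^{2},\qquad
u(x)=\begin{cases}2(1-x)_{+}-\erfc(\sqrt{2}x),&x\geq0,\\ \erfc(\sqrt{2}|x|),&x<0,\end{cases}
\end{equation}
where $(y)_{+}=\max(y,0)$. The same bound holds for $-\mu n_{5}-\rf$ with $u(-D/\mu)$ in place of $u(D/\mu)$.

The function $u$ is continuous and satisfies
\begin{equation}
\label{majorant}
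u(x)\leq\tfrac{6}{5}\,\ee^{-2x^{2}}.
\end{equation}
For $x<0$ this follows from $\erfc y\leq\ee^{-y^{2}}$ ($y\geq0$), and for $x\geq1$ from $u<0$. On $[0,1]$, the difference $h=\frac{6}{5}\ee^{-2x^{2}}-u$ has $h(0)=1/5$ and $h'=2-q$, where $q=(24x/5+\sqrt{8/\pi})\,\ee^{-2x^{2}}$ is log-concave. Since $q(0)<2$, $q(0.65)\approx2.026$, and $q(0.66)\approx1.993$, the only interior minimum of $h$ lies between $0.65$ and $0.66$. There $|h'|<0.03$, while $h(0.65)>0.009$, so this minimum is positive.

Combining Eqs.~(\ref{even}), (\ref{u-bound}), and (\ref{majorant}), we arrive at
\begin{equation}
\label{linear}
\mu|n_{5}|\leq\rf+0.41\,e^{2}\BB+K\frac{\mu^{4}}{12\pi^{2}},\qquad K=2.26.
\end{equation}
Here we rounded up the constants $9\sqrt{2\pi}/10\approx2.256$ and $3\sqrt{2}/(5\pi^{3/2})+0.32\sqrt{2/\pi}\approx0.408$. For $e^{2}\leq1.2$ the second term does not exceed the magnetic energy density, and Eq.~(\ref{rho-r}) gives
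\begin{equation}
\label{linear-2}
\mu|n_{5}|\leq\rr+K\frac{\mu^{4}}{12\pi^{2}}\qquad\text{for all }\mu>0.
\end{equation}
For $e=0.35$ only a tenth of the magnetic energy is used in this step. The result is thus insensitive to a small vacuum polarization correction to that energy. The optimal choice $\mu^{4}=4\pi^{2}\rr/K$ leads to
\begin{equation}
\label{cost}
\rr\geq\frac{3}{4}\left(\frac{3\pi^{2}}{K}\right)^{1/3}|n_{5}|^{4/3}.
\end{equation}
For $K=1$, the right-hand side is the energy density of a free degenerate gas. Thus, no magnetic field configuration can lower the cost of chirality by more than the factor $K^{1/3}\approx1.31$.

The total number of fermions is bounded in the same way. Since $2(1-|x|)_{+}=u(x)+u(-x)$, we have $\mu n_{\rm tot}-\rf\leq\frac{12}{5}\mu\Tr\ee^{-2D^{2}/\mu^{2}}\leq K\mu^{4}/(6\pi^{2})+0.31\,b^{2}$. Absorbing the last term into the magnetic energy and optimizing over $\mu$, we get
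\begin{equation}
\label{n-tot}
n_{\rm tot}\leq\frac{4}{3}\left(\frac{K}{2\pi^{2}}\right)^{1/4}\rr^{3/4}.
\end{equation}

Finally, let us show that any $K>1$ is admissible in Eq.~(\ref{linear-2}) if $e$ is small enough. This requires a lower counterpart of Eq.~(\ref{even}). By the Feynman-Kac-It\^{o} formula \cite{Simon:1979}, $\Tr\ee^{-\tau\Pi^{2}}=2(4\pi\tau)^{-3/2}\,\overline{\cos e\Phi}$. Here $\Phi=\oint\bm{A}\cdot d\bm{x}$, and the bar is the average over closed Brownian paths and their base points. The second moment of $\Phi$ is the standard worldline expression for the scalar vacuum polarization \cite{Schubert:2001},
\begin{equation}
\overline{\Phi^{2}}=\tau^{2}\sum_{\bm{k}}|\bm{B}_{\bm{k}}|^{2}\int_{0}^{1}dv\,(1-2v)^{2}\,\ee^{-\tau k^{2}v(1-v)}\leq\frac{\tau^{2}}{3}\BB,
\end{equation}
where $\bm{B}_{\bm{k}}$ are the Fourier coefficients of $\bm{B}$. Using $\cos y\geq1-y^{2}/2$ and $\Tr\Delta_{\tau}\geq0$, we obtain
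\begin{equation}
\label{even-lower}
\Tr\ee^{-\tau D^{2}}\geq\frac{2}{(4\pi\tau)^{3/2}}\Big(1-\frac{b^{2}\tau^{2}}{6}\Big).
\end{equation}

We then follow Karamata's Tauberian argument. The function $u(x)\ee^{x^{2}}$ is continuous and vanishes at infinity. By the Weierstrass theorem, its even part is a uniform limit of polynomials in $\ee^{-x^{2}}$. Its odd part is a uniform limit of such polynomials multiplied by $x\ee^{-x^{2}}$, as is seen by first cutting it off near zero and infinity. Thus, for any $\delta>0$ there is a finite sum $P(x)=\sum_{j\geq1}(c_{j}+d_{j}x)\ee^{-jx^{2}}$ with $|u-P|\leq\delta\,\ee^{-x^{2}}$.

Evaluate each term of the majorant $P+\delta\,\ee^{-x^{2}}$ at $x=\pm D/\mu$. By Eqs.~(\ref{even}), (\ref{odd}), and (\ref{even-lower}), its trace differs from the value at $\bm{A}=0$ by at most a constant times $b^{2}/\mu$. At $\bm{A}=0$ we have $\Tr u(\pm D/\mu)=\mu^{3}/(12\pi^{2})$, and the majorant does not exceed $u+2\delta\,\ee^{-x^{2}}$. Therefore,
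\begin{equation}
\mu\Tr u(\pm D/\mu)\leq\left(1+6\sqrt{\pi}\,\delta\right)\frac{\mu^{4}}{12\pi^{2}}+C_{\delta}\,b^{2},
\end{equation}
where $C_{\delta}$ depends only on $\delta$. Inserting this into Eq.~(\ref{u-bound}) proves Eqs.~(\ref{linear-2}) and (\ref{cost}) with $K=1+6\sqrt{\pi}\delta$ whenever $(C_{\delta}+0.26)e^{2}\leq1/2$. The free degenerate gas shows that $K<1$ is impossible.

\section{Upper bound on chirality production}
\label{sec-bound}

We now combine the energy cost (\ref{cost}) with the balance (\ref{first-law}). The inflaton trajectory is arbitrary, and $\cM(t)$ may be any continuously differentiable function, of either sign. We introduce the accumulated growth of $|\cM|$,
\begin{equation}
\label{U}
U(t)=|\cM(t_{0})|+\int_{t_{0}}^{t}\Big(\frac{d|\cM|}{dt'}\Big)_{+}dt'\geq|\cM(t)|.
\end{equation}
Our main result is that, at all times,
\begin{equation}
\label{main}
|n_{5}|\leq K\frac{p_{\max}^{3}}{3\pi^{2}},\qquad \rr\leq K\frac{p_{\max}^{4}}{4\pi^{2}},\qquad
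p_{\max}=\frac{4}{3}\frac{U}{a}+\Big(\frac{4\pi^{2}\rho_{0}}{K}\Big)^{1/4}.
\end{equation}

To prove it, we set $\kappa=K/(12\pi^{2})$ and write $\cR=3\kappa X^{4}$ and $\cR_{0}+\delta=3\kappa X_{0}^{4}$, where $X,X_{0}\geq0$ and $\delta>0$ is a constant. Equation~(\ref{cost}) then reads $|\cN|\leq4\kappa X^{3}$. We compare the two functions
\begin{equation}
G=\cR-\cM\cN,\qquad \Psi=\kappa Y^{3}(3Y-4|\cM|),\qquad\text{where}\quad Y=\tfrac{4}{3}U+X_{0}.
\end{equation}
Since $\Psi\geq3\kappa X_{0}^{4}$ and $\cN(t_{0})=0$, initially $\Psi-G\geq\delta$.

Consider any time interval starting at $t_{0}$ on which $G\leq\Psi$. On this interval $\kappa X^{3}(3X-4|\cM|)\leq G\leq\Psi$. The function $x^{3}(3x-4|\cM|)$ increases for $x>|\cM|$, and $Y>|\cM|$. It follows that
\begin{equation}
\label{X-Y}
X\leq Y,\qquad|\cN|\leq4\kappa Y^{3}.
\end{equation}
Equation~(\ref{first-law}) and the inequality $Y-|\cM|\geq X_{0}$ give, almost everywhere,
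\begin{equation}
\dot{G}=\dot{\cR}_{0}-\cN\dot{\cM},\qquad
\dot{\Psi}\geq\dot{\cR}_{0}+16\kappa Y^{2}(Y-|\cM|)\,\dot{U}-4\kappa Y^{3}\frac{d|\cM|}{dt}.
\end{equation}
There are two cases.

(i) If $d|\cM|/dt\leq0$, then $\dot{U}=0$ and $\dot{\Psi}-\dot{G}\geq(4\kappa Y^{3}-|\cN|)|\dot{\cM}|\geq0$ by Eq.~(\ref{X-Y}).

(ii) If $d|\cM|/dt>0$, then $\dot{U}=|\dot{\cM}|$ and
\begin{equation}
\dot{\Psi}-\dot{G}\geq\Big(\frac{4\Psi}{Y}+\cN\sgn\cM\Big)|\dot{\cM}|.
\end{equation}
This is nonnegative if $\cM\cN\geq0$. If $\cM\cN<0$, we have $|\cM||\cN|\leq G\leq\Psi$, which implies $|\cN|\leq4\Psi/Y$ when $Y\leq4|\cM|$. When $Y>4|\cM|$, we have instead $4\Psi/Y>8\kappa Y^{3}\geq|\cN|$.

Thus $\Psi-G$ does not decrease on the interval. It stays at or above $\delta$ and, by continuity, never reaches zero. Hence Eq.~(\ref{X-Y}) holds at all times, and the limit $\delta\to0$ proves Eq.~(\ref{main}).

For monotonic rolling, $U=a|\mu_{\phi}|$. Dropping the seed term, whose expected relative contribution to $p_{\max}$ is of order $e^{2}/(4\pi^{2})$, we find
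\begin{equation}
\label{monotonic}
|n_{5}|\leq\frac{4096\pi^{4}}{81}\frac{K}{e^{6}}|\xi|^{3}H^{3},\qquad
\rr\leq\frac{16384\pi^{6}}{81}\frac{K}{e^{8}}\,\xi^{4}H^{4}.
\end{equation}
By Eq.~(\ref{anomaly}), the generated helicity density is $\langle\bm{A}\cdot\bm{B}\rangle=-4\pi^{2}n_{5}/e^{2}$, so it is bounded as well. When the inflaton oscillates after inflation, each peak of $a|\mu_{\phi}|$ adds at most its height to $U$. For peaks of bounded height, and apart from the seed term, $\cN$ and $\cR$ can therefore grow at most as the third and fourth powers of the number of oscillations. Sustained exponential amplification by a homogeneous inflaton is excluded as long as chirality flipping is negligible.

In the stationary regime, where $\xi$, $H$, and all densities are constant, the factor $4/3$ in $p_{\max}$ can be removed. Equations~(\ref{energy}) and (\ref{anomaly}) give $\rr=\frac{3}{4}\mu_{\phi}n_{5}+Q/(4H)$. Equation~(\ref{linear-2}) with $\mu=|\mu_{\phi}|$ then yields $|n_{5}|\leq K|\mu_{\phi}|^{3}/(3\pi^{2})+Q/(H|\mu_{\phi}|)$. Without the seed term, this is
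\begin{equation}
\label{stationary}
|\EB|\leq128\pi^{6}\frac{K}{e^{8}}\,|\xi|^{3}H^{4}.
\end{equation}

No bound valid for all currents can be asymptotically smaller than Eq.~(\ref{stationary}) with $K=1$. To see this, take the current of Ref.~\cite{Gorbar:chirality} in the idealized limit of zero Ohmic conductivity, $\bm{j}=e^{2}\mu_{5}\bm{B}/(2\pi^{2})$, and let $\xi<0$. A degenerate gas with $n_{5}=\mu_{5}^{3}/(3\pi^{2})$ and $\rf=\mu_{5}^{4}/(4\pi^{2})$ satisfies its own energy balance, because $\langle\bm{j}\cdot\bm{E}\rangle=3H\mu_{5}n_{5}=4H\rf$. The Maxwell equations (\ref{Maxwell}) take the fermion-free form with $\xi$ replaced by
\begin{equation}
\label{xi-eff}
\xi_{\rm eff}=\xi\,(1-\mu_{5}/\mu_{\phi}).
\end{equation}
Their known solution is $\EB=H^{4}g(y)$ with $y=-\xi_{\rm eff}$, where $g$ is continuous, $g(0)=0$, and $g(y)\simeq2.8\times10^{-4}\,\ee^{2\pi y}/y^{4}$ at large $y$ \cite{Anber:2010,Domcke:2022}. The anomaly equation becomes
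\begin{equation}
g(y)=\frac{128\pi^{6}}{e^{8}}\,(|\xi|-y)^{3}.
\end{equation}
For large $|\xi|$ it has a root $0<y<|\xi|$, and this root grows only logarithmically with $|\xi|$. The ratio of $\EB$ to the right-hand side of Eq.~(\ref{stationary}) with $K=1$ is $(1-y/|\xi|)^{3}$, which tends to unity.

Let us compare this with the maximal estimate of Ref.~\cite{Domcke:2018}. For collinear fields, the collisionless current obeys $j\geq e^{3}EB/(6\pi^{2}H)$. The stationary balance $2H(E^{2}+B^{2})=2|\xi|HEB-jE$ then gives $EB\leq E^{2}[|\xi|-e^{3}E/(12\pi^{2}H^{2})]\leq64\pi^{4}|\xi|^{3}H^{4}/(3e^{6})$. Where that current is correct, this limit is stronger than Eq.~(\ref{stationary}) by the factor $6\pi^{2}K/e^{2}$. However, if $1/(3H)$ in the current is replaced by a collision time $\tau_{\rm c}$, as in Ref.~\cite{Gorbar:2023}, the limit grows as $\tau_{\rm c}^{-2}$ and disappears for frequent collisions. Equation~(\ref{stationary}) shows that the cubic law survives at any collision rate.

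\section{Quantitative results}
\label{sec-results}

Throughout this section we assume monotonic rolling with $\mu_{\phi}>0$, neglect the seed terms, and use $K=2.26$. We denote by $\Omega_{\rm r}=\rr/(3H^{2}\Mp^{2})$ the energy fraction of the gauge field and plasma, where $\Mp=2.43\times10^{18}\,$GeV.

We begin with the efficiency of chirality production. Dividing the left inequality (\ref{window}) by Eq.~(\ref{n-tot}), we obtain a lower bound on the chiral charge per fermion,
\begin{equation}
\label{imbalance}
\eta=\frac{n_{5}}{n_{\rm tot}}\geq\frac{3}{4\mu_{\phi}}\Big(\frac{2\pi^{2}\rr}{K}\Big)^{1/4}\geq0.042\,\frac{e^{2}}{|\xi|}\,\Omega_{\rm r}^{1/4}\sqrt{\frac{\Mp}{H}}.
\end{equation}
As an illustration, take $e=0.35$, $|\xi|=10$, and $H=3\times10^{-6}\Mp$. Then $\eta\geq0.29\,\Omega_{\rm r}^{1/4}$, so the imbalance is at least $9\%$ for $\Omega_{\rm r}=0.01$ and at least $16\%$ for $\Omega_{\rm r}=0.1$. An imbalance of the order found in Ref.~\cite{Gorbar:chirality} is therefore unavoidable at this scale once a percent of the energy has been transferred, whether or not the fermions thermalize.

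If they do thermalize into a free gas, then $n_{5}=\mu_{5}T^{2}/3+\mu_{5}^{3}/(3\pi^{2})$ and $\rf=7\pi^{2}T^{4}/60+\mu_{5}^{2}T^{2}/2+\mu_{5}^{4}/(4\pi^{2})$. These expressions imply $\rf/n_{5}\geq7\pi^{2}T^{2}/(20\mu_{5})$, while Eq.~(\ref{window}) gives $\rf/n_{5}\leq\mu_{\phi}$. The shift of the instability parameter (\ref{xi-eff}) by the chiral magnetic effect thus satisfies
\begin{equation}
\label{CME}
\frac{\xi-\xi_{\rm eff}}{\xi}=\frac{\mu_{5}}{\mu_{\phi}}\leq\frac{20}{7\pi^{2}}\Big(\frac{\mu_{5}}{T}\Big)^{2}.
\end{equation}
For $\mu_{5}/T\leq0.3$ the shift is below $2.7\%$ for any conductivity and any potential. This connects the two numerical findings of Ref.~\cite{Gorbar:chirality}, the value of $\mu_{5}/T$ and the weakness of the chiral magnetic effect.\footnote{The fermion energy equation of Ref.~\cite{Gorbar:chirality} omits the work of the chiral magnetic current, which was included in Ref.~\cite{Gorbar:2023}. The omitted term is a fraction $\mu_{5}/\mu_{\phi}$ of the inflaton power and can only lower $\rr$ at given $n_{5}$, so Eq.~(\ref{CME}) applies to that system too.}

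The upper bounds become much stronger when there are many charged species. Consider Weyl fermions with charges $eY_{i}$, and let $n_{5}$ still denote the solution of Eq.~(\ref{anomaly}). If the asymmetry $n_{i}$ of a species is changed only by this anomaly, then $|n_{i}|=Y_{i}^{2}|n_{5}|/2$. A Weyl fermion has half the states and half the sea term of a Dirac fermion, so Eq.~(\ref{linear}) becomes
\begin{equation}
\mu_{i}|n_{i}|\leq\rho_{i}+0.205\,e^{2}Y_{i}^{2}\BB+K\frac{\mu_{i}^{4}}{24\pi^{2}}.
\end{equation}
We sum over these species with $\mu_{i}=2\mu|Y_{i}|^{2/3}/Z$, where $Z=\sum_{i}|Y_{i}|^{8/3}$. Provided that $e^{2}\sum_{i}Y_{i}^{2}\leq2.4$, we recover Eq.~(\ref{linear-2}), and hence Eqs.~(\ref{main}), (\ref{monotonic}), and (\ref{stationary}), with the replacement
\begin{equation}
K\to K\,(2/Z)^{3}.
\end{equation}
All other particles only have to behave as radiation with nonnegative energy.

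For the Standard Model hypercharge field,
\begin{equation}
\sum_{i}Y_{i}^{2}=10,\qquad Z=3\left[1+2\big(\tfrac{1}{2}\big)^{8/3}+3\big(\tfrac{2}{3}\big)^{8/3}+3\big(\tfrac{1}{3}\big)^{8/3}+6\big(\tfrac{1}{6}\big)^{8/3}\right]\approx7.63.
\end{equation}
The condition on the coupling holds for $e=g'\leq0.48$, and $K(2/Z)^{3}<0.041$. Here, as in Ref.~\cite{Domcke:2022}, we neglect Yukawa and sphaleron processes during inflation. If some of them are fast, the affected species must be omitted from $Z$. This weakens the coefficients below but preserves their scaling, since the right-handed electron alone gives $Z=1$. We take $g'=0.42$, the approximate value of the running coupling at $10^{15}\,$GeV. The fermion-free result $H^{4}g(|\xi|)$ then violates Eq.~(\ref{stationary}) above $|\xi|\approx5.7$, and it does so by ten orders of magnitude at $|\xi|=10$.

For the linear coupling $I=\beta\phi/\Mp$, accelerated expansion requires $\dot{\phi}^{2}<2H^{2}\Mp^{2}$, i.e., $\xi^{2}<\beta^{2}/2$. Equation~(\ref{monotonic}) gives, for any potential,
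\begin{equation}
\label{Omega}
\Omega_{\rm r}\leq6.9\times10^{5}\,\beta^{4}\Big(\frac{H}{\Mp}\Big)^{2}.
\end{equation}
For $\beta=12$ and $H=3\times10^{-6}\Mp$, close to the main benchmark of Ref.~\cite{Iarygina:2025}, the gauge field and plasma together hold at most $13\%$ of the energy. This is in line with the quenching observed there for particular currents. More generally, transferring half of the energy during inflation with monotonic rolling requires $\beta\geq0.029\sqrt{\Mp/H}$. For $H=10^{10}\,$GeV this means $\beta>450$.

Finally, baryogenesis after axion inflation is controlled by the yield $\chi$ of Ref.~\cite{Domcke:2022}. In our notation $|\chi|=|n_{5}|/(2T_{\rm reh}^{3})$, where $T_{\rm reh}\approx0.54\sqrt{H\Mp}$ for the instantaneous reheating assumed there. Equation~(\ref{monotonic}), evaluated at the end of inflation, gives
\begin{equation}
|\chi|\leq1.2\times10^{5}\,|\xi|^{3}\Big(\frac{H}{\Mp}\Big)^{3/2}.
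\end{equation}
The range $\chi\sim10^{-8}$--$10^{-7}$ favored in that work is thus accessible only if $H\geq4.6\times10^{9}\,{\rm GeV}/\xi^{2}$, whatever the form of the Schwinger current.

\section{Conclusion}
\label{sec-summary}

We have analyzed chirality production by an axionlike inflaton without specifying the induced current or the fermion distribution. The key step is the inequality (\ref{cost}), which holds for every fermionic state in an arbitrary magnetic field and includes the chirality of the Dirac sea. Together with the anomaly and the energy balance, it yields the bound (\ref{main}) on the chirality and energy generated along any inflaton trajectory. For monotonic rolling, the chirality and helicity grow at most as $|\xi|^{3}$. In the stationary regime, both this scaling and the weak-coupling coefficient are optimal among bounds that hold for all currents.

The same approach frees the conclusions of Ref.~\cite{Gorbar:chirality} from their most uncertain assumptions. Equation~(\ref{window}) fixes the chiral charge in terms of the produced energy within a factor of $4/3$ while the fields grow. Equation~(\ref{imbalance}) bounds the imbalance from below without thermalization. For a thermal plasma, Eq.~(\ref{CME}) limits the chiral magnetic effect for any conductivity.

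Our results are bounds and do not predict $\rr$, whose actual value still depends on the plasma response. For a single fermion with $e=0.35$ at the end of high-scale inflation, the upper limit on $\rr$ can exceed the total energy density. In that case the informative results are Eqs.~(\ref{window}), (\ref{imbalance}), and (\ref{CME}). The upper limit becomes restrictive for the Standard Model particle content or at lower inflationary scales. We have not shown that the factor $4/3$ in the time-dependent bound can be reached dynamically. We have also relied on the homogeneity of the inflaton, since otherwise its work is not proportional to $\EB$. Including inflaton gradients would require a local version of Eq.~(\ref{linear}), which remains an open problem.

\end{document}
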